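\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\CLE}{{\rm CLE}}
\newcommand{\SLE}{{\rm SLE}}
\newcommand{\Piv}{{\rm Piv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}

\begin{document}

\title{The endpoint of the divide and color critical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In H\"aggstr\"om's divide and color model, each cluster of bond percolation with parameter $p$ on $\Z^2$ is independently colored red with probability $r$. For $p<1/2$, the red vertices percolate above a threshold $r_c(p)$. In the simulations of B\'alint, Beffara and Tassion this function looks affine, and they asked whether it is.

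We show that it is not, by determining its behavior at the critical point of bond percolation: $r_c(p)=1/2+(1/2-p)^{11/9+o(1)}$ as $p\uparrow 1/2$. The exponent comes from the four-arm exponent $35/12$ of the interfaces that one obtains by coloring the clusters of a $\CLE_6$. The proof takes as an input the recently established conformal invariance of critical bond percolation on $\Z^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Divide and color background}

Sample Bernoulli bond percolation with parameter $p$ on $\Z^2$, and color its clusters independently, red with probability $r$ and blue otherwise. This is the \emph{divide and color model} of H\"aggstr\"om \cite{Hag}. It is the analog for cluster weight $q=1$ of the Edwards--Sokal construction of the Ising and Potts models. The colors form a dependent site percolation process, and we write $r_c(p)$ for the infimum of those $r$ for which an infinite red nearest-neighbor path exists with positive probability.

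The value $r_c(0)\approx 0.593$ is the site percolation threshold of the square lattice. It is easy to see that $r_c(1/2)=1$ and that $r_c(p)=0$ for $p>1/2$, so the interesting range is $p<1/2$. There, B\'alint, Camia and Meester \cite{BCM} proved that the transition in $r$ is sharp and that $r_c(p)\in[1/2,1)$. B\'alint, Beffara and Tassion \cite{BBT1} proved that $r_c$ is continuous on $[0,1/2)$; see also \cite{Tas}.

In \cite{BBT2}, the latter authors computed confidence intervals for $r_c(p)$. They conjectured that $r_c$ decreases strictly to $1/2$ as $p\uparrow1/2$, a limit that had been predicted by Beffara and Camia. They also found that the graph of $r_c$ is very close to a straight line, unlike its counterpart on the hexagonal lattice. Their paper ends with the open question of whether $r_c$ is affine on $[0,1/2)$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
As $p\uparrow 1/2$,
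\[ r_c(p)=\frac12+\Big(\frac12-p\Big)^{11/9+o(1)}. \]
\end{theorem}

An affine function that tends to $1/2$ is either constant or has exponent $1$. We therefore get a negative answer to the question of \cite{BBT2}.

\begin{corollary}
The graph of $r_c$ reaches the point $(1/2,1/2)$ from above with a horizontal tangent. The function $r_c$ is not affine on any interval $(p_0,1/2)$.
\end{corollary}

\subsection{Inputs and related work}

Exact exponents require conformal invariance, which we use in the following form.
\begin{itemize}
\item[(CI)] In Jordan domains, the cluster boundaries of critical bond percolation on $\Z^2$ converge to the nested $\CLE_6$.
\end{itemize}
The preprints \cite{OAI1,OAI2} establish the convergence of chordal interfaces in Jordan domains and of the loops in the whole plane. One passes from chordal interfaces to the loops in a domain by the construction of Camia and Newman \cite{CN}. We do not reprove any of this, and a reader who prefers not to rely on these recent preprints should read Theorem~\ref{thm:main} as conditional on (CI).

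The coloring of CLE clusters was studied by Miller, Sheffield and Werner \cite{MSW}. For $\CLE_6$, they showed that chains of red clusters and chains of blue clusters have a common boundary, made of simple $\SLE_{8/3}$-type curves. K\"ohler-Schindler and Lehmkuehler \cite{KSL} deduced from (CI) that this describes the scaling limit of the divide and color model at $p=1/2$, and they computed its polychromatic arm exponents. The one-arm exponent was found in \cite{LSYZ}. All these results concern $p=1/2$, where there is no transition in $r$. The threshold $r_c(p)$ is decided far beyond the correlation length of the bond percolation, and our task is to connect the two regimes.

We compare two partial derivatives, as Aizenman and Grimmett do in \cite{AG}, but we need their ratio with the correct power of the correlation length. Sections~\ref{sec:near} and~\ref{sec:faces} adapt ideas from Kesten's near-critical theory \cite{Kes,Nol}. Interpolation by means of sites placed in the faces is classical (see for instance \cite{Bef}), and so is the use of homology on a torus to avoid boundary effects (see for instance \cite{DKS}).

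\subsection{Outline of the paper}

Section~\ref{sec:setup} explains the value $11/9$ and lists the results that we quote. We study arm events for the colors at $p=1/2$ in Section~\ref{sec:crit}, and below the correlation length in Section~\ref{sec:near}. We count the pivotal clusters on a large torus in Section~\ref{sec:torus}, and the pivotal faces in Section~\ref{sec:faces}. The proof is concluded in Section~\ref{sec:end}.

\section{Heuristics and background}\label{sec:setup}

\subsection{Where the exponent comes from}

Add a vertex at the center of each face of $\Z^2$ and join it to the four corners. This gives a triangulation $\T$. We call the new vertices \emph{faces}, and we color them independently, red with probability $s$. For $s=0$ the red paths of $\T$ are those of the original model. For $r=s=1/2$ the two colors play the same role, so the model should be critical. We will follow the critical curve in the $(r,s)$-plane from $s=1/2$ to $s=0$. Its slope is, up to sign, the number of pivotal faces divided by the number of pivotal clusters.

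Let $L$ be the correlation length of the bond percolation. Consider a box of size $L$ that is pivotal for a red crossing at a much larger scale. It should contain of order one pivotal clusters of diameter about $L$. A pivotal face in this box needs four arms of alternating colors up to distance $L$, which has probability $L^{-35/12}$. Since $35/12>2$, small clusters are rarely pivotal. The slope should thus be $L^{2-35/12}=L^{-11/12}$, and $L\approx(1/2-p)^{-4/3}$ gives the exponent $11/9$.

\subsection{Notation}

We write $\omega$ for the bond configuration and $\sigma$ for the coloring of $\T$. A \emph{cluster} is always a cluster of $\omega$. Open and dual paths refer to $\omega$, while red and blue paths are paths of $\T$. We give each vertex of $\Z^2$ an independent color and an independent uniform priority, and let each cluster take the color of its vertex of highest priority. These marks, the states of the edges and the colors of the faces are independent, and we call them the \emph{variables}.

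Throughout, $p\le1/2$, $r\in[1/3,2/3]$ and $s\in[0,1]$. Constants $c,C$ do not depend on these parameters. Distances are measured in the sup-norm, and we put the origin at the center of a face. We let $\La_n(x)=x+[-n-\frac12,n+\frac12]^2$, and we let $A_x(m,n)$ be the closure of $\La_n(x)\setminus\La_m(x)$. Radii are rounded to integers, centers are rounded to faces, and $x=0$ is omitted. Thus $\La_0$ is the central face.

The \emph{interfaces} of a coloring are the disjoint simple curves on the dual graph of $\T$ that separate red from blue. They cross no open edge. A \emph{strand} of an annulus is a piece of interface that crosses it. For $j\in\{2,4\}$, we let $\CA_j(m,n)$ be the event that $A(m,n)$ has at least $j$ strands. Equivalently, it is crossed by $j$ monochromatic paths of alternating colors.

\subsection{Results that we will use}

\subsubsection*{Bond percolation}
We refer to \cite{Kes,Nol} for the following facts. Let $L=L(p)$ be the correlation length defined through crossing probabilities. The Russo--Seymour--Welsh (RSW) estimates hold for dual paths at all scales, and for open paths up to any fixed multiple of $L$. We have
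\begin{equation}\label{eq:decay}
\P[A(m,n)\text{ has an open crossing}]\le C(m/n)^ce^{-cn/L}\qquad(1\le m\le 2n/3).
\end{equation}
By RSW and the BK inequality, the maximal number of disjoint open paths of diameter at least $\delta n$ in $\La_n$ has expectation at most $C(\delta)$.

Let $\pi(n)$ be the probability at $p=1/2$ of four alternating open and dual arms from an edge to distance $n$. For $m\le n\le L(p)$, the probability at $p$ of four such arms in $A(m,n)$ is at most $C\pi(n)/\pi(m)$. Moreover $(1/2-p)L^2\pi(L)\asymp1$. By (CI) and \cite{SW}, $\pi(n)/\pi(m)=(m/n)^{5/4+o(1)}$ as $n/m\to\infty$. Hence
\begin{equation}\label{eq:pi}
L=(1/2-p)^{-4/3+o(1)}\qquad\text{and}\qquad c(m/n)^{3/2}\le\frac{\pi(n)}{\pi(m)}\le C(m/n)^{7/6}.
\end{equation}
At $p=1/2$, the half-plane three-arm exponent is $2$. The exponent for six arms in the order open, dual, dual, open, dual, dual is larger than $2$.

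\subsubsection*{The divide and color model}
On any finite graph, the coloring is positively associated. This is due to H\"aggstr\"om and Schramm \cite{Hag}; see also \cite{KW}. It remains true when one adds the independent faces. We also use the sharpness theorem of \cite{BCM}: for $p<1/2$ and $s=0$, the size of the red component of a vertex has exponential tails if $r<r_c(p)$, and that of the blue component has exponential tails if $r>r_c(p)$.

\subsubsection*{The critical coloring}
Set $\alpha_2=2/3$ and $\alpha_4=35/12$. The following is the case $q=1$, $r=1/2$ of \cite[Theorem~1.1 and Section~4]{KSL}, which assume (CI) and build on \cite{MSW}.

\begin{theorem}[\cite{KSL}]\label{thm:KSL}
Let $p=r=1/2$.
\begin{enumerate}[(i)]
\item For $j\in\{2,4\}$ and $m\ge4$, the probability that $A(m,n)$ is crossed by $j$ disjoint monochromatic nearest-neighbor paths of $\Z^2$ with alternating colors is $(m/n)^{\alpha_j+o(1)}$ as $n/m\to\infty$.
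\item Consider the model on a square of side $N$. Take the interface loops obtained when all faces are blue, and those obtained when all faces are red. After rescaling, these two collections converge jointly to the same limit as $N\to\infty$. In particular, for each $\eta>0$, with probability tending to one, every loop of diameter at least $\eta N$ in either collection is within uniform distance $\eta N$ of a loop of the other, up to parameterization.
\end{enumerate}
\end{theorem}

\section{Arm events at the critical point}\label{sec:crit}

\subsection{Relaxed arm events}

The events $\CA_j$ in disjoint annuli are not independent. We therefore enlarge them, in the spirit of the almost-arm events of \cite{KSL} and of similar events in \cite{Van}.

For an annulus $A$, a \emph{boundary cluster} is a cluster of $\omega|_A$ that meets $\partial A$. Let $W_j(A)$ be the event that the boundary clusters can be recolored so that $A$ has at least $j$ strands, and put $w_j(m,n)=\P[W_j(A(m,n))]$. This event depends only on the variables in $A$. We will often use the following observation: if $A$ has $j$ strands after recoloring some clusters, none of which lies in the interior of $A$, then $W_j(A)$ holds. In particular,
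\begin{equation}\label{eq:submult}
w_j(a,b')\le w_j(a,b)\,w_j(a',b')\qquad(a<b<a'<b').
\end{equation}

\begin{lemma}\label{lem:compare}
For all $p\le 1/2$, $k,m\ge1$, $\lambda\ge10$ and $n\ge2\lambda^2m$,
\[ w_j(m,n)\le C\,36^k\,\P[\CA_j(\lambda m,n/\lambda)]+2(C\lambda^{-c})^k. \]
\end{lemma}

\begin{proof}
Write $A=A(m,n)$, $A'=A(2m,n/2)$ and $A''=A(\lambda m,n/\lambda)$. Call a cluster of $\omega|_{A'}$ \emph{long} if it meets both $A''$ and $\partial A'$. By \eqref{eq:decay} and BK, there are at most $2k$ long clusters, except with probability $2(C\lambda^{-c})^k$.

Condition on $\omega|_{A'}$ and on the colors of the faces and of the non-boundary clusters of $A'$. Assume that there are at most $2k$ long clusters. For each coloring $\tau$ of the long clusters that produces $j$ strands in $A''$, let $D_\tau$ be the event that no two long clusters of different $\tau$-colors are joined by an open path in $A$. If $W_j(A)$ holds, then so does one of these at most $4^k$ events.

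The event $D_\tau$ is decreasing in the remaining edges. By the Harris inequality and RSW, we lose only a constant factor by also requiring dual circuits in $A(m,2m)$ and in $A(n/2,n)$. Long clusters of different $\tau$-colors then lie in different clusters of $\omega$. They receive the colors $\tau$ with probability at least $9^{-k}$.
\end{proof}

\subsection{The colors of the faces do not change the exponents}

Theorem~\ref{thm:KSL}(i) is about nearest-neighbor arms, whereas our arms may pass through faces. In this subsection $p=r=1/2$, the ratio $K\ge100$ is fixed, and $m$ is large.

Choose a bounded number of squares of side $m/10$, centered in $A(2m,Km/2)$, whose middle halves cover this annulus. A \emph{hole} of a cluster is a bounded component of its complement in the plane. We say that a vertex is \emph{$\delta$-anchored} if, for the restriction of $\omega$ to one of these squares, its cluster has three holes that each contain a box of radius $\delta m$.

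\begin{lemma}\label{lem:anchor}
For each $\eta>0$ there is $\delta>0$ such that, for large $m$, the following holds with probability at least $1-\eta$. Each of $A(2m,4m)$ and $A(Km/4,Km/2)$ contains a circuit of $\Z^2$ around the origin whose vertices are all $\delta$-anchored.
\end{lemma}

\begin{proof}
In either annulus, take a circuit around the origin with the smallest possible number $k$ of closed edges. By Menger's theorem, the annulus has $k$ edge-disjoint dual crossings, one through each of these edges. So $k$ is tight, by RSW and BK.

The closed edges cut the circuit into open segments. Suppose that one of them has diameter $o(m)$, and consider a maximal run of consecutive such segments. Two dual crossings pass through this run, and two macroscopic open segments leave it on opposite sides of them. This gives six arms around a box of size $o(m)$ in the bulk, or three half-plane arms near a side of the annulus, or one arm near one of its corners. By the exponents recalled above and a union bound, these events have probability $o(1)$. Hence, for $\delta'$ small, all segments have diameter at least $\delta'm$ with probability at least $1-\eta/4$.

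Each vertex of the circuit then belongs to a macroscopic cluster in one of our squares. Every loop of the nested $\CLE_6$ surrounds infinitely many loops of the next generation, each with non-empty interior. By (CI) applied in each square, all these clusters have three holes as required, with probability close to one when $\delta$ is small.
\end{proof}

\begin{lemma}\label{lem:faces}
With probability tending to one as $m\to\infty$, the following holds for every coloring of the faces. If $A(m,Km)$ has $j$ strands, then $A(5m,Km/5)$ is crossed by $j$ disjoint monochromatic nearest-neighbor paths of alternating colors.
\end{lemma}

\begin{proof}
Write $A=A(m,Km)$. If $N/m$ is a large constant, the model on the square of side $N$ agrees with the model in the plane on $\La_{2Km}$ with probability close to one. We may therefore assume the conclusion of Lemma~\ref{lem:anchor}, and that of Theorem~\ref{thm:KSL}(ii) with an error much smaller than $\delta m$.

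We claim that if two anchored vertices $v,v'$ are joined by a monochromatic path $\gamma$ in $A(2m,Km/2)$, then they are joined by a monochromatic nearest-neighbor path in $A$. Say that $\gamma$ is red, and suppose that the claim fails. Make all faces blue. Then $\gamma$ starts in the red component of $v$ in $A$ and ends outside it. So some interface $I$ of $A$, either a loop or an arc ending on $\partial A$, crosses $\gamma$ an odd number of times.

The curve $I$ meets at most one of the three holes attached to $v$, and likewise for $v'$. At each end, choose a hole that $I$ avoids. Prolong $\gamma$ along open edges and through these holes, up to the centers of the corresponding boxes. The resulting curve $P$ is still crossed an odd number of times by $I$. Thus $I$ either reaches $\partial A$ or surrounds a box of radius $\delta m$, and it is macroscopic in both cases.

By Theorem~\ref{thm:KSL}(ii), $I$ is uniformly close to a piece $I'$ of an interface of the coloring with all faces red, and $I'$ is a loop if $I$ is. Since there are three holes at each end, we can choose them so that $I'$ avoids them too. The ends of $P$ are far from $I$, and the ends of $I$ (if any) are far from $P$. So $I'$ also crosses $P$ an odd number of times. But $I'$ crosses no red path and avoids both holes, so it does not meet $P$. This proves the claim.

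Now take $j$ alternating monochromatic crossings of $A$, separated from each other by strands. Consider a piece of one of them that stays in $A(2m,Km/2)$, has both ends on the boundary of this annulus, and visits $A(5m,Km/5)$. It meets an anchored vertex before its first such visit and after its last one. Replace the part in between using the claim. Doing this for every such piece gives crossings of $A$ that use no face in $A(5m,Km/5)$. They are still separated by the same strands, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $p=r=1/2$ and $\eps>0$. For every large $K$ there is $m_0$ such that, for all $s$,
\[ \P[\CA_j(m,Km)]\le K^{-\alpha_j+\eps}\quad(m\ge m_0).\]
Moreover $\P[\CA_4(0,n)]\ge c(\eps)n^{-\alpha_4-\eps}$ for all $s$ and $n\ge1$.
\end{proposition}

\begin{proof}
The first bound follows from Lemma~\ref{lem:faces} and Theorem~\ref{thm:KSL}(i). For the second, start from four nearest-neighbor arms across $A(4,n)$ and close all edges of $\La_{20}$. The clusters that meet this box split into a bounded number of pieces. Give their old colors to the pieces that meet $\partial\La_{20}$, and color the interior vertices so as to prolong the arms to the four corners of $\La_0$. This changes the probability by a bounded factor.
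\end{proof}

\section{Arm events below the correlation length}\label{sec:near}

From now on $p<1/2$, and $L=L(p)$ is large.

\begin{proposition}\label{prop:near}
Let $\eps\in(0,1/100]$. For $L$ large enough, $|r-1/2|\le L^{-1/2}$ and all $s$,
\begin{align}
w_j(m,n)&\le C(\eps)(m/n)^{\alpha_j-\eps}&&(1\le m<n\le L),\label{eq:up}\\
w_4(0,n)&\ge c(\eps)n^{-\alpha_4-\eps}&&(1\le n\le L^{1-\eps}).\label{eq:low}
\end{align}
\end{proposition}

The proof is an induction on the scale, based on the next lemma. We write $\gamma_j=\alpha_j-\eps$.

\begin{lemma}\label{lem:russo}
Let $m\ge0$ and $2(m+1)\le n\le L$. Suppose that $w_i(a,b)\le C_0(a/b)^{\gamma_i}$ for $i\in\{2,4\}$ and $1\le a<b\le n$. Then $g=\P[\CA_j(m,n)]$ satisfies
\[ |\partial_pg|\le C\Big(\frac{m+1}n\Big)^{\gamma_j}n^2\pi(n)\qquad\text{and}\qquad|\partial_rg|\le C\Big(\frac{m+1}n\Big)^{\gamma_j}n^{2/5},\]
where $C$ depends only on $C_0$.
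\end{lemma}

\begin{proof}
Write $A=A(m,n)$ and $q=((m+1)/n)^{\gamma_j}$. Call a cluster \emph{decisive} if changing its color changes the occurrence of $\CA_j(m,n)$. Cluster sizes have exponential tails, so the finite-volume differentiation formulas pass to the limit.

First, $|\partial_rg|$ is at most the expected number of decisive clusters $D$. We index $D$ by its lexicographically smallest vertex $x$. Next, opening an edge has the same effect on the law of $\sigma$ as giving one of the two adjacent clusters the color of the other, and we may use $\omega$ to choose which one. So $|\partial_pg|$ is at most a sum over edges. Each term is the probability, given that the edge is closed, that the two adjacent clusters are distinct, that both meet $A$, and that the one of smaller diameter is decisive. In this case we call that cluster $D$, and we let $x$ be the position of the edge.

Put $\varphi(\ell)=\pi(\ell)$ when differentiating in $p$, and $\varphi(\ell)=\ell^{-2}$ when differentiating in $r$. If $D$ leaves $\La_\ell(x)$, then an event of probability at most $C\varphi(\ell)$ occurs for the edges of $\La_\ell(x)$. We call it the \emph{local event}. For $p$, it is the four-arm event for $\omega$. For $r$, it says that the cluster of $x$ in $\La_\ell(x)$ reaches the boundary and has $x$ as its smallest vertex. Distinct vertices of $\La_{\ell/4}$ with this property give disjoint open crossings of $A(\ell/4,\ell/2)$, so the bound $C\ell^{-2}$ follows from translation invariance.

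\emph{Points with $|x|\le4n$.} Let $t=\max(|x|,m+1)$. Suppose that $\diam D\in[\ell-1,2\ell-1)$, where $\ell\le t/100$ is a power of two. Let $d$ be the distance from $x$ to $\partial A$, truncated so as to lie in $[\ell,t]$. We claim that
\[ W_4(A_x(3\ell,d/100)),\quad W_2(A_x(3d,t/100)),\quad W_j(A(m,t/4)),\quad W_j(A(2t,n)) \]
all hold, where empty annuli are omitted.

If the first annulus had at most two strands, recoloring $D$ would not change how the interfaces pair up the points where they enter $\La_{d/100}(x)$. This box does not meet $\partial A$, so $D$ would not be decisive. The second event holds because, for one of the two colors of $D$, a strand of $A$ passes next to $D$, and this strand has diameter at least $n/2\ge t/8$. The last two hold because $\CA_j(m,n)$ occurs for one of the two colors.

These four events and the local event at scale $\ell/4$ are independent. Their joint probability is at most
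\[ Cq\,\varphi(\ell)(\ell/d)^{\gamma_4}(d/t)^{\gamma_2}. \]
Larger clusters $D$ contribute at most $Cq\varphi(t)$ in total, by the last two events and the local event at scale $t/400$.

For $u\ge\ell$, there are at most $CuT$ points $x$ with $t\in[T,2T)$ and $d\le u$. Since $\gamma_4-\gamma_2>1$, the sum over $d$ is dominated by $d\asymp\ell$. The total contribution is therefore at most
\[ Cq\sum_{T\le4n}\ \sum_{\ell\le T}\ell^2\varphi(\ell)(T/\ell)^{1-\gamma_2}, \]
with both sums over powers of two. Now $0<1-\gamma_2<2/5$, and $\ell^2\pi(\ell)\le C(\ell/T)^{1/2}T^2\pi(T)$ by \eqref{eq:pi}. This gives the two stated bounds.

\emph{Points with $t=|x|>4n$.} The event $W_j(A)$ holds, and it has probability at most $Cq$. For $r$, we also have the local event at scale $t/8$ and an open crossing of $A(2n,t/2)$. The points with $t\asymp T$ thus contribute at most $Cq(n/T)^c$.

For $p$, there are four alternating arms of $\omega$ both in $\La_{t/8}(x)$ and in $A(2n,t/2)$. If $T\le L$, the contribution is at most
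\[ CqT^2\pi(T)^2/\pi(n)\le Cq\,n^2\pi(n)(n/T)^{1/3}. \]
If $T>L$, we use these arms up to scale $L$ and \eqref{eq:decay} at scale $T$, which gives at most $Cq\,n^2\pi(n)(T/L)^2e^{-cT/L}$. All these bounds are summable over dyadic $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Fix $s$. Join $(1/2,1/2)$ to $(p,r)$ by first changing the bond parameter and then the color parameter. The correlation length is at least $L$ along this path. By \eqref{eq:pi},
\begin{equation}\label{eq:length}
(1/2-p)n^2\pi(n)+|r-1/2|\,n^{2/5}\le C(n/L)^{2/5}\qquad(n\le L).
\end{equation}

Take $\lambda=K^{\eps/100}$ in Lemma~\ref{lem:compare}, and fix $k=k(\eps)$ so that the last term there is at most $K^{-4}$ for large $K$. By Proposition~\ref{prop:crit}, we can fix $K$ and $m_0$ so that at $(1/2,1/2)$ the resulting bound on $w_j(m,Km)$ is at most $\frac12(2K)^{-\gamma_j}$ for $m\ge m_0$.

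We claim that, for a small constant $\eta$, the inequality $w_j(m,Km)\le(2K)^{-\gamma_j}$ holds along the whole path, for both values of $j$ and for $m_0\le m\le\eta L/K$. Suppose that this is known below $m$. Then \eqref{eq:submult} gives the hypothesis of Lemma~\ref{lem:russo} up to scale $Km$, with $C_0$ depending only on $K$ and $m_0$. By that lemma and \eqref{eq:length}, the probability of $\CA_j(\lambda m,Km/\lambda)$ varies by at most $C(K,m_0)\eta^{2/5}$ along the path. (It is continuous at $p=1/2$ because critical clusters are finite.) For $\eta$ small, Lemma~\ref{lem:compare} gives the claim at $m$. Together with \eqref{eq:submult}, the claim implies \eqref{eq:up}.

Now apply Lemma~\ref{lem:russo} with $m=0$ and with $\eps/10$ in place of $\eps$. For $n\le L^{1-\eps}$, the probability of $\CA_4(0,n)$ varies by at most $Cn^{-\alpha_4+\eps/10}L^{-2\eps/5}$ along the path. Its initial value is at least $cn^{-\alpha_4-\eps/10}$, which is much larger. This proves \eqref{eq:low}.
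\end{proof}

\section{Pivotal boxes and pivotal clusters}\label{sec:torus}

\subsection{The model on a torus}

Consider the model on $(\Z/R\Z)^2$, with $R$ much larger than $L$. Let $H(\sigma)$ be the subspace of the first rational homology group that is spanned by the red cycles. Put $f=\dim H$ and $F_R(r,s)=\E[f]$.

If some interface is not contractible, then each color spans the line generated by this interface. Otherwise one color spans everything and the other spans nothing. In both cases the blue cycles span the annihilator of $H$ for the intersection form. In particular, exchanging the colors turns $f$ into $2-f$, and
\begin{equation}\label{eq:sym}
F_R(1/2,1/2)=1.
\end{equation}

A set of vertices is \emph{pivotal} if making it all red and making it all blue give different values of $f$, or equivalently of $H$. Any set that contains a pivotal set is pivotal. We will use the following consequence of duality.
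\begin{itemize}
\item[$(*)$] If the interior of a disk is pivotal, then outside it there are a red path and a blue path, with their ends on its boundary, whose closures through the disk have non-zero intersection number.
\end{itemize}
Indeed, there is a red cycle when the interior is red, and a blue cycle when it is blue, with non-zero intersection number. It suffices to decompose both cycles into excursions. The four ends in $(*)$ necessarily alternate in color, so every annulus around the disk has four strands.

Until the end of Section~\ref{sec:faces}, we assume that
\begin{equation}\label{eq:standing}
F_R(r,s)=1\qquad\text{and}\qquad|r-1/2|\le L^{-1/2}.
\end{equation}
Constants do not depend on $R$. We only need a weak substitute for the RSW estimates.

\begin{lemma}\label{lem:circuits}
For each $\theta>0$ there is $k_0$ such that, for $k_0\le k\le R/(100L)$, the annulus $A(kL+1,2kL)$ contains a red circuit around the origin with probability at least $e^{-\theta k}$. The same holds for blue.
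\end{lemma}

\begin{proof}
Let $u(n)$ be the probability of a red crossing of $A(n,2n)$. A red crossing of $A(100n,200n)$ crosses two translates of $A(n,2n)$ whose centers are $20n$ or more apart, chosen from a family of bounded size. These two crossings depend on disjoint variables, unless an open path crosses one of the corresponding translates of $A(2n,4n)$. Hence
\[ u(100n)\le Cu(n)^2+Ce^{-cn/L}. \]
Take $\eps_1$ small and then $h$ large. If $u(hL)\le\eps_1$, iteration gives $u(n)\le\eps_1$ for some $n\in[R/10^4,R/100]$. Then $\P[f\ge1]\le C\eps_1<1/2$, contrary to \eqref{eq:standing}. So $u(hL)>\eps_1$.

By a union bound, there is a vector $v$ with $hL/2\le|v|\le4hL$ such that, with probability at least $ch^{-2}$, a red path joins $\La_L$ to $\La_L(v)$ inside $\La_{5hL}$. The same is true for the images of $v$ under the symmetries of the lattice. Two suitable images add up to a vector of length $2|v|$ in any prescribed coordinate direction. So for $k\ge100h$ there is a closed walk, made of at most $Ck/h$ such steps, that follows $\partial\La_{3kL/2}$ within distance $20hL$.

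Each annulus $A_x(L,2L)$ contains a red circuit with probability at least $c$, since it contains an open one with such a probability. These circuits join the successive steps together. By positive association, the desired circuit exists with probability at least $(ch^{-2})^{Ck/h}$, which exceeds $e^{-\theta k}$ when $h$ is large. The argument for blue is the same.
\end{proof}

\subsection{A doubling estimate}

In this subsection $k\ge2$ ranges over the powers of two up to $k_*$, the first one with $k_*L\ge R/100$. For $k<k_*$, let $\Piv_k$ be the event that $\La_{kL}$ is pivotal. Let $B_k=A(kL/2+1,kL)$, and set
\[ G_k=\Piv_k\cap\{B_k\text{ has no open crossing}\},\qquad X_{2k}=\{B_k\text{ has an open crossing}\}. \]
We take $\Piv_{k_*}$, $G_{k_*}$ and $X_2$ to be the sure event.

The event $G_k$ does not depend on the variables in $\La_{kL/2}$, and is thus independent of $X_k$. By \eqref{eq:decay}, there is $c_0>0$ such that $\P[X_k]\le Ce^{-2c_0k}$. Define
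\[ S=\sum_ke^{-c_0k}\,\P[\Piv_k]\qquad\text{and}\qquad Z=\sum_kk^4\,1_{X_k\cap G_k}. \]
Then $Z$ is independent of the variables in $\La_L$, and $\E[Z]\le CS$.

Consider the first $k$ such that $B_k$ has no open crossing or $k=k_*$. If $k<k_*$, all clusters that meet $\La_L$ lie in $\La_{kL}$, whatever the variables in $\La_L$ are. This gives the first two of the following facts. The third is obtained by starting the search at $16k$.
\begin{enumerate}[(a)]
\item If a cluster or face $D$ that meets $\La_L$ is pivotal, then $Z\ge c(1+\diam D/L)^4$.
\item If changing variables in $\La_L$ can change $H$, then $Z\ge1$.
\item If $8k<k_*$, $\Piv_k$ holds and $B_{8k}$ has an open crossing, then $Z\ge1$.
\end{enumerate}
In the same way, if an event $E$ depends only on the variables in $\La_{kL}$, then
\begin{equation}\label{eq:decouple}
\P[E\cap\Piv_k]\le\P[E]\big(\P[\Piv_{2k}]+CS\big)\le C(k)\,\P[E]\,S.
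\end{equation}

\begin{proposition}\label{prop:doubling}
There is an absolute constant $M$ such that $S\le C\,\P[\Piv_M]$.
\end{proposition}

\begin{proof}
We show that for all large $k$,
\begin{equation}\label{eq:doubling}
\P[\Piv_k]\le Ck^2e^{c_0k/2}S.
\end{equation}
This suffices, because for $M$ large the terms $k>M$ then account for at most half of $S$, and $\P[\Piv_k]$ is increasing in $k$.

Suppose that we resample the variables in a region covered by $N$ translates of $\La_L$, one translate at a time. By (b), $H$ changes with probability at most $CNS$.

By \eqref{eq:standing}, $\P[f=0]=\P[f=2]$. Also, no rational line is invariant under a quarter turn. So $H$ takes no value with probability larger than $1/2$. Resampling the whole torus gives $1/2\le C(R/L)^2S$, which proves \eqref{eq:doubling} when $8k\ge k_*$.

Now let $8k<k_*$. Let $\CG$ be generated by the variables outside $\La_{8kL}$, together with the clusters that meet $\partial\La_{8kL}$ and their marks. Given $\CG$, the rest is a divide and color model on a subgraph, so it is positively associated. Work on the $\CG$-measurable event that $B_{8k}$ has no open crossing. The subgraph then contains $\La_{4kL}$. Its coloring can be coupled with that of the torus so that they agree on $\La_{2kL}$ unless $B_{4k}$ has an open crossing. By Lemma~\ref{lem:circuits}, a circuit of either given color around $\La_{kL}$ therefore has conditional probability at least $a:=\frac12e^{-c_0k/4}$.

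Let $f^+$ and $f^-$ be the values of $f$ when $\La_{kL}$ is made red and blue respectively. Both are increasing functions of $\sigma$, and both equal $f$ when a monochromatic circuit surrounds the box. For $i\in\{1,2\}$, three applications of positive association give
\begin{align*}
\P[f\ge i\mid\CG]\,\P[f<i\mid\CG]&\ge a^2\,\P[f^+\ge i\mid\CG]\,\P[f^-<i\mid\CG]\\
&\ge a^2\,\P[f^-<i\le f^+\mid\CG].
\end{align*}
The left side is a conditional variance. Its expectation can only increase if we condition just on the variables outside $\La_{8kL}$. It is then at most the probability that resampling this box changes $H$, hence at most $Ck^2S$. Summing over $i$, and using (c) when $B_{8k}$ is crossed, we obtain \eqref{eq:doubling}.
\end{proof}

\subsection{Counting pivotal clusters}

We will twice use the following way of combining configurations, which we call \emph{overlaying}. Fix some disks with disjoint annular collars. Sample a bond configuration conditioned on each collar containing a circuit of a prescribed type, open or dual, around its disk. Keep only the innermost such circuits and what they enclose. Take all other edges from an independent Bernoulli configuration. The result still has the conditioned law, because the innermost circuits are found without looking outside them.

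\begin{proposition}\label{prop:dr}
Under \eqref{eq:standing}, $\partial_rF_R\asymp SR^2/L^2$.
\end{proposition}

\begin{proof}
For $i\in\{0,2,4\}$, let $N_i$ be the expected sum of $(1+\diam D/L)^i$ over the pivotal clusters $D$. Russo's formula gives $N_0\le\partial_rF_R\le2N_0$. By Cauchy--Schwarz, $N_2^2/N_4\le N_0\le N_4$. So it suffices to show that $N_4\le CSR^2/L^2$ and $N_2\ge cSR^2/L^2$.

Let $\ell\le L/10$ be a power of two. The number of clusters that meet $\La_\ell$ and have diameter in $[\ell-1,2\ell-1)$ is at most a function of the edges in $\La_{3\ell}$ with bounded mean. If one of them is pivotal, then $W_4(A(4\ell,L))$ holds and $Z\ge1$. By independence and \eqref{eq:up}, clusters of this size contribute at most $C(R/\ell)^2(\ell/L)^{5/2}S$ to $N_4$. This sums over $\ell$ to at most $CSR^2/L^2$. The number of larger clusters that meet $\La_{L/2}$ is at most a function of the edges in $\La_L$ with bounded mean. By (a), they contribute at most $C(R/L)^2\E[Z]$.

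For the lower bound, overlay an open circuit $\Gamma$ in $A(ML+1,2ML)$ on an independent colored configuration. The new clusters that lie strictly outside $\Gamma$ are clusters of the old configuration, and we let them keep their colors. All other vertices outside $\Gamma$ belong to the cluster of $\Gamma$, and the colors inside $\Gamma$ do not affect $f$. Hence, if $\Piv_M$ held in the old configuration, the cluster of $\Gamma$ is pivotal in the new one.

By RSW and Proposition~\ref{prop:doubling}, a pivotal cluster thus meets $\La_{2ML}$ with probability at least $cS$. Translate this box along a grid of mesh $L$. A cluster $D$ meets at most $C(1+\diam D/L)^2$ of the translates, so $N_2\ge cSR^2/L^2$.
\end{proof}

\section{Pivotal faces}\label{sec:faces}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:ds}
Let $\eps>0$. For $L$ large enough and under \eqref{eq:standing},
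\[ L^{-\alpha_4-\eps}S\le\P[\text{the central face is pivotal}\,]\le L^{-\alpha_4+\eps}S. \]
\end{proposition}

The upper bound follows from \eqref{eq:up}, since a pivotal central face implies the independent events $W_4(A(1,L))$ and $\{Z\ge1\}$. For the lower bound, we will join four arms that start at the central face to the paths given by $(*)$. We first move the ends of all these paths away from the long interfaces.

\subsection{Separating the ends}

Fix a large scale $n$. A coloring is \emph{$u_0$-tame} if $A_x(un,u^{1/10}n)$ has at most two strands for all $x\in A(3n,11n)$ and $u\in[1/n,u_0]$. We treat two cases at once. In the \emph{inner case}, $U_\rho=\La_\rho$. In the \emph{outer case}, $U_\rho$ is the closure of the complement of $\La_\rho$ in the torus.

\begin{lemma}\label{lem:radius}
Given $u_0$, there are lengths $d\ll D_1\ll D_2\ll n$, whose ratios to $n$ depend only on $u_0$, with the following property for large $n$. For every tame coloring, at least a quarter of the radii $\rho\in[4n,8n]$ are \emph{good}, in the sense that for all $y\in\partial\La_\rho$ and
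\[ (\ell,\Delta)\in\{(3D_2,n/10),\ (D_1,D_2),\ (100d,D_1/4)\}, \]
at most one strand of $A_y(\ell,\Delta)$ is contained in $U_\rho$.
\end{lemma}

\begin{proof}
Fix the ratio $\Delta/n\le1/10$, and let $\ell=un$ and $\psi=u^{1/10}n$. We show that, for $u$ small, the condition for $(\ell,\Delta)$ fails for at most $n$ radii. One then chooses $D_2$, $D_1$ and $d$ in this order.

Suppose that it fails for $\rho$ at the point $y$. The two strands contain the only two strands of $A_y(\ell,\psi)$, so they are joined to each other inside $\La_\psi(y)$. We obtain an interface arc $J_\rho\subset U_\rho\cup\La_\psi(y)$. It passes through a point $q_\rho\in\La_\ell(y)$, and on both sides of $q_\rho$ it reaches distance $\Delta$ from $y$.

Take a maximal family of such radii that are more than $3\psi$ apart. If $\rho,\rho'$ belong to it and $U_{\rho'}\subsetneq U_\rho$, then $q_\rho\notin J_{\rho'}$. So any interface arc from $q_\rho$ to $q_{\rho'}$ has diameter at least $\Delta/2$. Orient the interfaces, and follow them from each $q_\rho$ up to distance $\Delta/8$. The resulting arcs are disjoint.

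By tameness at one fixed scale depending on $\Delta/n$, the number of these arcs is at most a constant $N$ that does not depend on $u$. The condition therefore fails for at most $7N\psi$ radii, which is less than $n$ when $u$ is small.
\end{proof}

Fix a good radius $\rho$ and write $U=U_\rho$. Let $U^-$ be $U$ with the strip of width $d$ along $\partial\La_\rho$ removed. The interfaces of $U$ are loops, or arcs that end on $\partial\La_\rho$. We call them \emph{large} if their diameter is at least $n$. A vertex $z\in\partial U^-$ is \emph{clear} if $\La_{10d}(z)$ meets no large interface of $U$.

\begin{lemma}\label{lem:clear}
In the inner case, suppose that $A(0,16n)$ has four strands. Then $U^-$ contains four paths of alternating colors from the corners of $\La_0$ to clear vertices.

In the outer case, suppose that $\La_n$ is pivotal. Then $U^-$ contains a red path and a blue path, each of diameter at least $n$, whose ends are clear.

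In both cases the colors of the four clear ends alternate along $\partial U^-$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of endpoints of large arcs. By the first condition of Lemma~\ref{lem:radius}, its points are more than $3D_2$ apart. By the third, every vertex of $\partial U^-$ at distance at least $D_1$ from $Y$ is clear, since a large interface passing near it would provide two strands.

Let $y\in Y$, and consider a monochromatic path in $U^-$ that crosses the half-annulus $A_y(D_1,D_2)\cap U$. Its monochromatic component in the half-annulus must touch $\partial\La_\rho$. Otherwise there would be a strand on each side of it, contrary to the second condition. We can therefore divert the path within the half-annulus and stop it when it first hits $\partial U^-$. Its new end is clear.

In the inner case, stop each of the four arms when it first hits $\partial U^-$ or one of the boxes $\La_{D_1}(y)$, and divert it if it hits a box. Joined through the central face, the red arms cross the blue arms exactly once. So the ends alternate.

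In the outer case, apply $(*)$ to the union of $\La_{\rho+d}$ and the boxes $\La_{D_1}(y)$, and divert the ends that lie on these boxes. The homology classes do not change, so the intersection number is still non-zero and the ends alternate.
\end{proof}

Each interface of $U$ that is not large cuts off a set of diameter less than $n$. Flip the colors in all these sets, one after the other. We call the result the \emph{coarse coloring} of $U$. Its interfaces are exactly the large ones. It is therefore constant along open paths in $U$, and constant on $U\cap\La_{10d}(z)$ for every clear $z$. It agrees with the original coloring on the paths of Lemma~\ref{lem:clear}, because these have diameter at least $n$. In particular, the four ends are more than $10d$ apart.

\subsection{Gluing}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:ds}]
We may assume that $\eps$ is small.

\emph{Step 1: the two scales.} Put $n_\out=ML$. There is $n_\inn\in[L^{1-2\eps},L^{1-\eps}/16]$ such that
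\begin{equation}\label{eq:goodscale}
w_4(0,16n_\inn)\ge16^{-4}w_4(0,n_\inn).
\end{equation}
Otherwise $w_4(0,\cdot)$ would decrease by a factor $cL^{4\eps}$ across this range. Since $\alpha_4<3$, this contradicts Proposition~\ref{prop:near} applied with $\eps/4$.

For $n\in\{n_\inn,n_\out\}$, let $E_n$ be the event that at least one of the following occurs:
\begin{itemize}
\item $W_4(A_x(un,u^{1/10}n))$ holds for some $x\in A(3n,11n)$ and $u\in[1/n,u_0]$;
\item $A(3n,11n)$ contains more than $k$ disjoint open paths of diameter at least $d/4$, where $d$ is given by Lemma~\ref{lem:radius}.
\end{itemize}
This event depends only on the variables in $A(n+1,16n)$. For the first item, use \eqref{eq:up} and a union bound over dyadic $u$ and over a grid of mesh $un$. Its probability is at most $C\sum_uu^{-2}(u^{9/10})^{5/2}\le Cu_0^{1/4}$. So $\P[E_n]$ is as small as we like when $u_0$ is small and then $k$ is large. By \eqref{eq:goodscale}, \eqref{eq:decouple} and Proposition~\ref{prop:doubling}, we can fix absolute constants $u_0$ and $k$ such that
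\[ \P[W_4(A(0,16n_\inn))\setminus E_{n_\inn}]\ge\tfrac12w_4(0,16n_\inn)\qquad\text{and}\qquad\P[\Piv_M\setminus E_{n_\out}]\ge cS. \]

Take two independent samples of the model, called inner and outer. On the first event above, recolor the boundary clusters of the inner sample so as to get four strands in $A(0,16n_\inn)$. This coloring is tame. On the second event, the coloring of the outer sample is tame. So Lemmas~\ref{lem:radius} and~\ref{lem:clear} apply to both.

At the cost of a constant factor in the probabilities, we can fix deterministic good radii $\rho_\inn$ and $\rho_\out$, and we can fix the positions of the clear ends up to an error $d/10$. Here and below, $d$ stands for the value at the relevant scale. Call the two regions $U_\inn$ and $U_\out$. Number the inner ends $z_1,\dots,z_4$ and the outer ends $z_1',\dots,z_4'$ counterclockwise, so that the odd ones are red. We refer to the color of $z_i$ as color $i$.

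\emph{Step 2: the bond configuration.} Choose deterministic disks $K_1,K_1^*,\dots,K_4,K_4^*$, with disjoint collars, that cross $A(\rho_\inn,\rho_\out)$ in this cyclic order. We require the following near $U_\inn$, and the same near $U_\out$ with $z_i'$ in place of $z_i$.
\begin{itemize}
\item The disk $K_i$ contains $z_i$. Together with its collar, it meets $U_\inn$ only inside $\La_{4d}(z_i)$.
\item The disk $K_i^*$ contains the arc of $\partial\La_{\rho_\inn}$ between $\La_{5d}(z_i)$ and $\La_{5d}(z_{i+1})$. Together with its collar, it enters $U_\inn$ to a depth of at most $d/2$.
\end{itemize}
Between the radii $2\rho_\inn$ and $\rho_\out/2$, we take the disks and their collars to be sectors of fixed angles. Elsewhere we give the collars a width of at least $cd$.

Let $\CO$ be the event that the collar of each $K_i$ contains an open circuit around it, and that the collar of each $K_i^*$ contains a dual one. This requires a bounded number of rectangle crossings at each dyadic scale. So RSW gives
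\[ \P[\CO]\ge c(n_\inn/L)^{C_1} \]
for an absolute constant $C_1$.

Form a Bernoulli configuration by using the inner sample in $U_\inn$, the outer sample in $U_\out$, and new edges in between. Do the same for the colors of the faces. Overlay the eight circuits on it. Call the result $\omega'$, and let $\Gamma_i$ be the open circuit around $K_i$.

Consider a cluster of $\omega'$ that lies in $U_\inn$ or in $U_\out$, strictly outside the eight circuits. Suppose that it stays at distance more than $3d/4$ from the boundary of that region and does not meet $\La_0$. It is then a cluster of the corresponding sample, and it was not recolored in Step~1. We let it \emph{inherit} its color. All other clusters get new independent colors. The colored configuration that we obtain has the law $\P[\,\cdot\mid\CO]$.

\emph{Step 3: the colors.} Suppose that both samples are as in Step~1. A path of Lemma~\ref{lem:clear} cannot enter the box of radius $10d$ around an end of the other color, since the coarse coloring is constant there. The inner path to $z_i$ also avoids the box around $z_{i+2}$, because the two paths of the other color separate it from that box. So this path meets $\Gamma_i$ and none of the other seven circuits. We stop it at its first visit to $\Gamma_i$.

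Likewise, the outer paths contain a red path from $\Gamma_1$ to $\Gamma_3$ and a blue path from $\Gamma_2$ to $\Gamma_4$, both lying outside all the circuits. We \emph{mark} the vertices of these six paths with their colors, and the vertices of $\Gamma_i$ with color $i$.

No cluster of $\omega'$ carries marks of both colors. To see this, define a coloring $\chi$ of the vertices outside the dual circuits. On $U_\inn$ and $U_\out$ it is the coarse coloring. On the part of the middle annulus between $K_{i-1}^*$ and $K_i^*$ it is color $i$. An open edge of $\omega'$ in $U_\inn$ is either open in the inner sample or contained in some $\La_{4d}(z_i)$. An open edge from $U_\inn$ to the middle annulus, outside the dual circuits, starts in some $\La_{5d}(z_i)$. In each case its two ends have the same $\chi$-color. The same holds for $U_\out$ and for edges within the middle annulus. Thus $\chi$ is constant on each cluster outside the dual circuits, and it agrees with the marks.

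At most $2k+8$ marked clusters fail to inherit their color. At most four of them contain a circuit $\Gamma_i$, and at most four meet $\La_0$. Each of the others goes from $U_\inn^-$ or $U_\out^-$ to within distance $3d/4$ of the boundary of its region, without meeting any circuit. It therefore contains an open path of diameter at least $d/4$ of the corresponding sample, near that boundary. There are at most $2k$ disjoint such paths.

With conditional probability at least $3^{-2k-8}$, all marked vertices thus have the color of their mark. Through the central face, the red marks then form a cycle, and so do the blue marks. These two cycles meet only at the central face, where they cross. Their intersection number is $\pm1$, so the central face is pivotal. Using \eqref{eq:low}, we conclude that this has probability at least
\[ c\,(n_\inn/L)^{C_1}\,w_4(0,16n_\inn)\,S\ge c(\eps)L^{-\alpha_4-(2C_1+1)\eps}S. \]
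Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Conclusion of the proof and comments}\label{sec:end}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\eps\in(0,1/10)$. Take $p$ close enough to $1/2$, and then $R$ large. The polynomial $F_R$ satisfies $F_R(0,s)=0$ and $F_R(1,s)=2$, and $\partial_rF_R>0$ for $r\in(0,1)$. So the equation $F_R(r,s)=1$ defines a smooth function $r=r_R(s)$. By \eqref{eq:sym}, $r_R(1/2)=1/2$.

By Russo's formula, $\partial_sF_R$ is within a factor $2$ of $R^2$ times the probability that the central face is pivotal. As long as $|r_R(s)-1/2|\le L^{-1/2}$, Propositions~\ref{prop:dr} and~\ref{prop:ds} give
\[ cL^{-11/12-\eps}\le-r_R'(s)=\frac{\partial_sF_R}{\partial_rF_R}\le CL^{-11/12+\eps}, \]
because $S$ cancels and $2-\alpha_4=-11/12$. The upper bound shows that the condition on $r_R(s)$ remains true as $s$ decreases from $1/2$ to $0$. Integrating, we get
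\begin{equation}\label{eq:final}
cL^{-11/12-\eps}\le r_R(0)-\frac12\le CL^{-11/12+\eps}.
\end{equation}

It remains to let $R\to\infty$ with $p$ fixed. The coloring of a box of radius $R/10$ in the torus agrees with that in the plane, except with exponentially small probability. By the sharpness theorem of \cite{BCM}, $F_R(r,0)$ therefore tends to $0$ for $r<r_c(p)$ and to $2$ for $r>r_c(p)$. Hence $r_R(0)\to r_c(p)$. Now \eqref{eq:final} and \eqref{eq:pi} give
\[ r_c(p)-\frac12=L^{-11/12+o(1)}=\Big(\frac12-p\Big)^{11/9+o(1)}. \qquad\qed \]

\subsection{Comments}

The threshold for red paths that may also use diagonals is $1-r_c(p)$, by \cite{BCM}. It therefore approaches $1/2$ from below with the same exponent. Our argument says nothing about the monotonicity of $r_c$ conjectured in \cite{BBT2}.

One can also color the clusters of a subcritical random-cluster model with $q\in(1,4)$. With $\kappa=4\arccos(-\sqrt q/2)/\pi$, the heuristics of Section~\ref{sec:setup} then predict the exponent
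\[ \frac{(4-\kappa)(12+\kappa)}{24(\kappa-2)}. \]
We have not proved this, since our arguments use the independence of the edges throughout.

\end{document}
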